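\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{que}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title[Linked algebras that are not cyclically linked]{Linked division algebras of prime degree that are not cyclically linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

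\begin{abstract}
For every odd prime $p$ we construct two division algebras of degree $p$ over $\mathbb{C}(t_1,t_2,t_3)$ which share a maximal subfield but no cyclic one, and similar pairs in every characteristic. Thus Albert's cyclicity problem has a negative answer for pairs of algebras. We also give, for every $n\geqslant 3$, a Galois cohomology class of degree $n$ which is split by an extension of degree $p$ and by no cyclic extension of that degree. The classical problem, for a single algebra, is not decided here.
\end{abstract}

\maketitle

\section{Introduction}
Much of the structure of a division algebra is governed by its smallest splitting fields. Let $A$ be a central division algebra of prime degree $p$ over a field $F$. Its splitting fields of degree $p$ are its maximal subfields, and Albert's cyclicity problem asks whether one of them is cyclic over $F$; see \cite[Problem 7]{Am} and \cite[Section 1]{ABGV}. The answer is positive for $p=2$, for $p=3$ by Wedderburn \cite{We}, and for $p=5$ by a recent theorem of Belmans and Van den Bergh \cite{BV}. It is unknown for $p\geqslant 7$.

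Two division algebras of degree $p$ are \emph{linked} if they have a maximal subfield in common, and \emph{cyclically linked} if this subfield can be chosen cyclic. Valuations were used in \cite{TW,JW} to construct algebras that are not linked although their tensor product has zero divisors. We are concerned with the gap between the two notions of linkage. Without roots of unity the gap is easy to see: if $p$ is odd and $\chi_1,\chi_2$ are independent characters of order $p$ over $\mathbb{Q}$, then the cyclic algebras $(\chi_1,t)$ and $(\chi_2,t)$ over $\mathbb{Q}((t))$ are both split by $\sqrt[p]{t}$, whereas a cyclic extension of degree $p$ is unramified and splits at most one of them. This reason disappears when $F$ contains an algebraically closed field. A splitting field of degree $p$ is known to be replaceable by a cyclic one for
\begin{itemize}
\item one algebra of degree $2$, $3$ or $5$,
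\item one algebra with a dihedral maximal subfield, when $F$ contains a primitive $p$th root of unity \cite{RS},
\item finitely many algebras over a local or global field, by class field theory,
\item two algebras in characteristic $p$ sharing a purely inseparable maximal subfield \cite{Ch}.
\end{itemize}
Moreover, every separable extension of degree $p$ becomes cyclic after a scalar extension of degree prime to $p$. These facts lead to the following general form of Albert's problem.

\begin{que}\label{que}
Let $F$ contain a primitive $p$th root of unity, and let $n\geqslant 2$. Suppose that $\xi_1,\dots,\xi_s\in H^n(F,\Z/p)$ have a common splitting field of degree $p$. Do they have a common splitting field which is cyclic of degree $p$?
\end{que}

The case $(n,s)=(2,1)$ is the classical problem, and the case $p=2$ is trivial. In this paper we give a negative answer in every other case. To our knowledge, no counter-example was known in any of them. The result for algebras holds in all characteristics.

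\begin{theorem}[Corollary \ref{cormain}]\label{thmA}
Let $p$ be an odd prime and $\Bbbk$ an algebraically closed field. There are two division algebras of degree $p$ over $\Bbbk(t_1,t_2,t_3)$ which are linked but not cyclically linked.
\end{theorem}

The smallest examples have degree $3$. More generally, for each divisor $m$ of $p-1$ we obtain a linked pair such that the Galois closure of every common maximal subfield has a group containing $\Z/p\rtimes\Z/m$, and this group itself occurs.

The algebras are constructed in Section 3, and Theorem \ref{thmA} is proved in Section 4. There we show that a common maximal subfield is determined at every point of a connected space of valuations. This singles out a conjugacy class of $p$-cycles in its Galois group, and a symmetry of the space forces the class to be stable under a power map. Loops of valuations appear as obstructions in the work of Saltman \cite{Sa} on algebras over $p$-adic curves and in that of Harbater, Hartmann and Krashen \cite{HHK} on local-global principles. The topology we put on valuations is that of Berkovich \cite{Be}.

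In Section 5 we apply the same argument to a single class of higher degree.

\begin{theorem}[Corollary \ref{corhigher}]\label{thmB}
Let $p$ be an odd prime, $n\geqslant 3$, and $\Bbbk$ an algebraically closed field of characteristic different from $p$. Over $F=\Bbbk(t_1,\dots,t_{2n-1})$ there is a class in $H^n(F,\Z/p)$ which is split by an extension of degree $p$ and by no cyclic extension of degree $p$.
\end{theorem}

Proposition \ref{propdihedral} determines exactly which of our classes have a cyclic splitting field of degree $p$ in the dihedral case. It also shows why the method does not reach the case $(n,s)=(2,1)$.

\section{Preliminaries}
Throughout, $p$ is an odd prime. The \emph{group} of a separable extension of degree $p$ is the Galois group of its normal closure, viewed as a subgroup of $S_p$. Valuations are written additively and may have any rank. Our basic references are \cite{GS} for Brauer groups and Galois cohomology, and \cite{EP} for valuations.

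We use two standard consequences of the existence of corestriction. If $[E:F]$ is prime to $p$, then the restriction $\Br(F)[p]\to\Br(E)[p]$ is injective. If $E/F$ is also Galois, then its image is the subgroup of $\Gal(E/F)$-invariants. The same holds for Galois cohomology with coefficients killed by $p$.

Let $\ell/k$ be a cyclic extension of degree $p$, let $\tau$ generate its Galois group, and let $\chi\in H^1(k,\Z/p)$ be the character of $\Gal(\ell/k)$ with $\chi(\tau)=1$. For a field $K\supseteq k$, either $\ell\otimes_kK$ is a field or $K$ contains a $k$-isomorphic copy of $\ell$. For $a\in K^\times$ we write $(\chi,a)\in\Br(K)[p]$ for the class of the cyclic algebra. This symbol is a homomorphism in each argument, and it vanishes if and only if $a$ is a norm from $\ell\otimes_kK$.

\begin{definition}
A valuation on a field $K\supseteq k$, with residue field $\overline K$, is called \emph{inert} if it is trivial on $k$ and $\ell\otimes_k\overline K$ is a field.
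\end{definition}

\begin{lemma}\label{lemnorm}
Let $v$ be an inert valuation on $K$ with value group $\Gamma$. If $(\chi,a)=0$ in $\Br(K)$, then $v(a)\in p\Gamma$.
\end{lemma}
\begin{proof}
Any extension of $v$ to the compositum $\ell K$ has residue degree $p$. By the fundamental inequality, $[\ell K:K]=p$, the extension of $v$ is unique, and its value group is $\Gamma$. Hence the norm of $b\in(\ell K)^\times$ has value $p\,v(b)\in p\Gamma$.
\end{proof}

Let $M$ be a free abelian group of finite rank $d\geqslant 2$, and put $\overline M=M/pM$. Let $E=k(M)$ be the field of fractions of the group algebra of $M$, whose monomials are written $x^u$ for $u\in M$. When only the class modulo $p$th powers matters, we also write $x^u$ for $u\in\overline M$.

Each nonzero $w\in\Hom(M,\R)\cong\R^d$ defines a real valuation on $E$ by
\begin{equation}\label{eqmonomial}
v_w\Big(\sum_u c_ux^u\Big)=\min\{w(u)\mid c_u\ne0\}.
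\end{equation}
For fixed $f\in E^\times$, the function $w\mapsto v_w(f)$ is continuous. The subgroup $M_w=\ker w$ is a direct summand of $M$. The value group of $v_w$ is $w(M)$, and its residue field is $k(M_w)$. We denote the completion by $E_w$. We will only use the valuations in
\[
W=\{w\in\Hom(M,\R)\mid \rank M_w\leqslant 1\}.
\]
Note that $0\notin W$, because $d\geqslant2$.

\begin{lemma}\label{lemconnected}
The space $W$ is nonempty and connected.
\end{lemma}
\begin{proof}
The complement of $W$ is a countable union of linear subspaces $S_i$ of codimension $2$, so $W$ is nonempty. Given $a,b\in W$, choose $c\in\R^d$ outside the countably many hyperplanes $S_i+\R a$ and $S_i+\R b$. Then the segments $[a,c]$ and $[c,b]$ meet no $S_i$.
\end{proof}

The next lemma is a form of Hensel's lemma with parameters.

\begin{lemma}\label{lemopen}
Let $Z$ be a finite \'etale $E$-algebra. The set of $w\in W$ for which there is an $E$-algebra homomorphism $Z\to E_w$ is open in $W$.
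\end{lemma}
\begin{proof}
We may assume that $Z=E[T]/(P)$ with $P$ separable, and that $P$ has no root in $E$. Suppose that $P$ has a root $\alpha\in E_w$. For $a\in E$ write $P(a+T)=\sum_ic_iT^i$, so that $c_0\neq 0$. As $a$ tends to $\alpha$, the coefficient $c_0$ tends to $0$, the coefficient $c_1$ tends to $P'(\alpha)\ne0$, and all $c_i$ stay bounded. We may therefore fix $a\in E$ such that $c_1\ne0$ and
\[
v_w(b_i)>0\quad\text{for all } i\geqslant2,\qquad\text{where } b_i=c_i\,c_0^{\,i-1}c_1^{-i}\in E.
\]
These finitely many inequalities also hold for all $w'$ near $w$. For such $w'$, the polynomial
\[
c_0^{-1}P\big(a+c_0c_1^{-1}T\big)=1+T+\sum_{i\geqslant2}b_iT^i
\]
has integral coefficients and reduces to $1+T$. So it has a root in $E_{w'}$.
\end{proof}

\section{Twisted monomial algebras}
In this section we construct the algebras. They are obtained by Galois descent from the cyclic algebras $(\chi,x^u)$, along an automorphism which rescales $\chi$ and $u$ by inverse factors.

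Let $m$ be a divisor of $p-1$, and let $r$ be an integer of multiplicative order $m$ modulo $p$. Put
\[
G(p,m)=\langle\sigma,\tau\mid \tau^p=\sigma^m=1,\ \sigma^{-1}\tau\sigma=\tau^r\rangle .
\]
This is the subgroup of order $pm$ of the affine group of $\Fp$. In particular $G(p,2)$ is dihedral.

\begin{example}\label{exmain}
Let $\ell/k_0$ be a Galois extension with group $G=G(p,m)$, and let $k=\ell^{\langle\tau\rangle}$. Let $M$ be a free abelian group of finite rank at least $2$ on which $G$ acts, with $\tau$ acting trivially. We use the notation of Section 2 for $\ell/k$ and $M$. The group $G$ acts faithfully on $N=\ell(M)$ by $g(cx^u)=g(c)x^{gu}$. Consider the fixed fields
\[
F=N^G,\qquad E=N^{\langle\tau\rangle}=k(M),\qquad L=N^{\langle\sigma\rangle}.
\]
Then $E/F$ is cyclic of degree $m$. The extension $L/F$ has degree $p$, normal closure $N$ and group $G$.

Since $(\sigma\chi)(\tau)=\chi(\sigma^{-1}\tau\sigma)=r$, we have $\sigma\chi=r\chi$. Therefore
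\begin{equation}\label{eqsigma}
\sigma(\chi,x^u)=(\chi,x^{r\sigma u})\quad\text{in }\Br(E).
\end{equation}
Put $V=\{u\in\overline M\mid r\sigma u=u\}$. For $u\in V$ the class $(\chi,x^u)$ is invariant by \eqref{eqsigma}, so it is the restriction of a unique class in $\Br(F)[p]$. We denote the division algebra in this class by $A_u$ and call it a \emph{twisted monomial algebra}.
\end{example}

\begin{proposition}\label{proplinked}
For every nonzero $u\in V$, the algebra $A_u$ has degree $p$ and contains $L$ as a maximal subfield.
\end{proposition}
\begin{proof}
Choose $w$ injective on $M$. Then $v_w$ is inert, with value group isomorphic to $M$. By Lemma \ref{lemnorm}, $(\chi,x^u)\ne0$, so $A_u\ne F$. The field $N$ splits $A_u$, and $[N:L]=m$ is prime to $p$. Hence $L$ splits $A_u$. Since $[L:F]=p$, both assertions follow.
\end{proof}

We need lattices for which $V$ has dimension at least $2$. The following two choices also keep the centre rational.

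\begin{proposition}\label{proplattices}
In each of the following cases $\dim V=2$, and $F$ is purely transcendental over $k_0$, of transcendence degree $\rank M$.
\begin{enumerate}
\item $m=2$, $M=\Z^2$, and $\sigma$ acts as $-1$.
\item $m$ is arbitrary, and $M$ is the free $\Z[\langle\sigma\rangle]$-module of rank $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the statement about $F$, it suffices to write $E=k(y_1,\dots,y_d)$ with $d=\rank M$ and all $y_i$ fixed by $\sigma$. Then $F=k_0(y_1,\dots,y_d)$.

(1) Here $r\equiv-1$ modulo $p$, so $V=\overline M$. We have $E=k(x_1,x_2)$ with $\sigma x_i=x_i^{-1}$. Choose $c\in k\setminus k_0$ and put
\[
y_i=\frac{cx_i+\sigma(c)}{x_i+1}.
\]
Then $\sigma y_i=y_i$, and $k(y_i)=k(x_i)$ because $c\ne\sigma(c)$.

(2) The polynomial $T^m-1$ has $m$ distinct roots in $\Fp$, and each has multiplicity $2$ as an eigenvalue of $\sigma$ on $\overline M$. So $\dim V=2$. The field $E$ is generated over $k$ by $2m$ variables which are permuted by $\sigma$. By Galois descent, their $k$-linear span has a basis fixed by $\sigma$.
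\end{proof}

\section{Twisted monomial algebras are not cyclically linked}
We keep the notation of Example \ref{exmain}. For $w\in W$, formula \eqref{eqmonomial} also defines a valuation on $N=\ell(M)$, and $\tau$ preserves it. The completion is
\[
N_w=\ell\otimes_kE_w=N\otimes_EE_w,
\]
a cyclic extension of $E_w$ of degree $p$ with Galois group $\langle\tau\rangle$. The element $\sigma$ acts on $W$ by $(\sigma w)(u)=w(\sigma^{-1}u)$, and $v_{\sigma w}(\sigma f)=v_w(f)$ for $f\in N$. Hence $\sigma$ extends to an isomorphism of $F$-algebras
\begin{equation}\label{eqtransport}
\sigma\colon N_w\longrightarrow N_{\sigma w},\qquad\text{with }\tau\sigma=\sigma\tau^r.
\end{equation}

We begin with a lemma on small extensions of $E_w$.

\begin{lemma}\label{lemlocal}
Let $w\in W$, and let $K/E_w$ be a field extension of degree at most $p$ which is not isomorphic to $N_w$. Then $K$ has an inert valuation $v$, with value group $\Gamma$, such that the kernel of
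\[
\overline M\longrightarrow\Gamma/p\Gamma,\qquad u\longmapsto v(x^u),
\]
has dimension at most $1$.
\end{lemma}
\begin{proof}
Let $v_0$ be the extension of $v_w$ to $K$, with value group $\Gamma_0$ and residue field $\overline K$. Put $e=[\Gamma_0:w(M)]$ and $f=[\overline K:k(M_w)]$. Then $ef\leqslant p$.

If $\overline K$ contained a copy of $\ell$, then so would $K$, by Hensel's lemma. Then $N_w$ would embed in $K$, and $K\cong N_w$ by degree. Hence $v_0$ is inert.

If $e<p$, then $w(M)/p\,w(M)\to\Gamma_0/p\Gamma_0$ is injective. For $v=v_0$ the kernel is then the image of $M_w$ in $\overline M$, which has dimension at most $1$.

Suppose that $e=p$, so that $f=1$. We find an inert valuation $v$ for which $u\mapsto v(x^u)$ embeds $M$ in $\Gamma$ with index $p$. This suffices, since the kernel is then $p\Gamma/pM\cong\Gamma/M$. If $M_w=0$, take $v=v_0$. Otherwise $M_w=\Z u_0$ and $\overline K=k(t)$, where $t$ is the residue of $x^{u_0}$. Let $v$ be the composite of $v_0$ with the $t$-adic valuation of $k(t)$. Its residue field is $k$, so it is inert. Its value group fits into an exact sequence
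\[
0\longrightarrow\Z\longrightarrow\Gamma\longrightarrow\Gamma_0\longrightarrow0.
\]
The map $M\to\Gamma$ sends $M_w$ isomorphically onto $\Z$, and on the quotients it induces the inclusion $w(M)\subseteq\Gamma_0$. So it is injective, with image of index $p$.
\end{proof}

The following proposition passes from the completions back to $F$. It does not involve any algebras, and it will be used again in Section 5.

\begin{proposition}\label{propglobal}
Let $L'/F$ be a field extension of degree $p$ such that $L'\otimes_FE_w\cong N_w$ as $E_w$-algebras for every $w\in W$. Then $L'/F$ is separable, and its group contains a subgroup isomorphic to $G(p,m)$.
\end{proposition}
\begin{proof}
Let $P$ be the minimal polynomial of a generator of $L'$. For each $w\in W$, it is irreducible over $E_w$ and has a root in the Galois extension $N_w$. So it splits in $N_w$ with distinct roots. Thus $L'/F$ is separable, and its normal closure $N'$ has an $F$-embedding $\iota\colon N'\to N_w$. Put $G'=\Gal(N'/F)$.

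Since $\tau\iota$ is another $F$-embedding, there is a unique $g\in G'$ with
\begin{equation}\label{eqfrob}
\tau\iota=\iota g.
\end{equation}
We have $g^p=1$. Also $g\ne1$, because the roots of $P$ do not lie in $E_w$. Any other embedding has the form $\iota h$ with $h\in G'$, and it replaces $g$ by $h^{-1}gh$. So the conjugacy class $C(w)$ of $g$ depends only on $w$.

We claim that $C(w)$ is locally constant. Fix $g\in G'$ of order $p$. Then $g\otimes\tau$ is a $\tau$-semilinear automorphism of order $p$ of the \'etale $N$-algebra $N'\otimes_FN$. By Galois descent, its ring of invariants $Z_g$ is a finite \'etale $E$-algebra with $Z_g\otimes_EN=N'\otimes_FN$. The $E$-algebra homomorphisms $Z_g\to E_w$ correspond to the $N$-algebra homomorphisms
\[
N'\otimes_FN\longrightarrow N_w
\]
which intertwine $g\otimes\tau$ and $\tau$. These in turn correspond to the $F$-embeddings $\iota$ satisfying \eqref{eqfrob}. Hence
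\[
\{w\in W\mid g\in C(w)\}=\{w\in W\mid \Hom_{E\text{-alg}}(Z_g,E_w)\ne\emptyset\},
\]
and this set is open by Lemma \ref{lemopen}. This proves the claim. By Lemma \ref{lemconnected}, the class $C(w)$ is independent of $w$.

Now fix $w$, $\iota$ and $g$ as in \eqref{eqfrob}. By \eqref{eqtransport}, the map $\sigma\iota$ is an $F$-embedding of $N'$ in $N_{\sigma w}$, and
\[
\tau(\sigma\iota)=\sigma\tau^r\iota=(\sigma\iota)g^r.
\]
So $g^r\in C(\sigma w)=C(w)$, that is, $h^{-1}gh=g^r$ for some $h\in G'$. As an element of $S_p$, $g$ is a $p$-cycle, and the normalizer of $\langle g\rangle$ is the affine group of $\Fp$. Since $r$ has order $m$ modulo $p$, the group $\langle g,h\rangle$ is its subgroup of order $pm$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thmmain}
Let $u_1,u_2\in V$ be linearly independent.
\begin{enumerate}
\item The algebras $A_{u_1}$ and $A_{u_2}$ have a common maximal subfield with group $G(p,m)$.
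\item Every common maximal subfield of $A_{u_1}$ and $A_{u_2}$ is separable, and its group contains a subgroup isomorphic to $G(p,m)$.
\end{enumerate}
In particular, if $m>1$, then $A_{u_1}$ and $A_{u_2}$ are linked but not cyclically linked.
\end{theorem}
\begin{proof}
Statement (1) is Proposition \ref{proplinked}. For (2), let $L'$ be a common maximal subfield and let $w\in W$. Let $K$ be the quotient of $L'\otimes_FE_w$ by a maximal ideal. Then $[K:E_w]\leqslant p$, and both $(\chi,x^{u_1})$ and $(\chi,x^{u_2})$ vanish in $\Br(K)$.

Suppose that $K\not\cong N_w$, and let $v$ be the valuation given by Lemma \ref{lemlocal}. By Lemma \ref{lemnorm}, both $u_1$ and $u_2$ lie in the kernel of $\overline M\to\Gamma/p\Gamma$. This is impossible, as the kernel has dimension at most $1$. So $K\cong N_w$, and comparing dimensions gives $L'\otimes_FE_w\cong N_w$. Now Proposition \ref{propglobal} applies.
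\end{proof}

\begin{corollary}\label{cormain}
Let $\Bbbk$ be an algebraically closed field of any characteristic.
\begin{enumerate}
\item There are two division algebras of degree $p$ over $\Bbbk(t_1,t_2,t_3)$ which are linked but not cyclically linked.
\item For every divisor $m$ of $p-1$, there is a pair of division algebras of degree $p$ with properties \textup{(1)} and \textup{(2)} of Theorem \ref{thmmain} over a finitely generated extension of $\Bbbk$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The dihedral group $G(p,2)$ acts faithfully on $\ell=\Bbbk(z)$. If the characteristic is not $p$, let $\tau z=\zeta z$ and $\sigma z=z^{-1}$, where $\zeta$ is a primitive $p$th root of unity. In characteristic $p$, let $\tau z=z+1$ and $\sigma z=-z$. The fixed field $k_0$ is rational over $\Bbbk$ by L\"uroth's theorem. Apply Proposition \ref{proplattices}(1) and Theorem \ref{thmmain}.

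(2) Let $G(p,m)\subseteq S_p$ permute the variables of $\ell=\Bbbk(z_1,\dots,z_p)$, and apply Proposition \ref{proplattices}(2) and Theorem \ref{thmmain}.
\end{proof}

\begin{remark}
The smallest example can be described as follows. Let $F$ be the subfield of $E=\mathbb{C}(x_0,x_1,x_2)$ fixed by the involution which inverts all three variables. The symbol algebras $(x_0,x_1)_3$ and $(x_0,x_2)_3$ descend to division algebras of degree $3$ over $F$. Each of these is cyclic by Wedderburn's theorem, and each contains a root of the irreducible polynomial
\[
T^3-3T-(x_0+x_0^{-1}).
\]
Yet there is no $a\in F^\times$ such that $F(\sqrt[3]{a})$ splits both. At the other extreme, for $m=p-1$, the group of every common maximal subfield contains the full affine group of $\Fp$. It is therefore doubly transitive and not contained in the alternating group.
\end{remark}

\section{Twisted monomial classes of higher degree}
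In this section the characteristic is different from $p$, and we keep the notation of Example \ref{exmain}. For $j\geqslant1$ we write $H^{j+1}(K)=H^{j+1}(K,\mu_p^{\otimes j})$, so that $H^2(K)=\Br(K)[p]$.

\subsection{Classes without cyclic splitting fields of degree $p$}
Since $p$ is odd, the cup product of Kummer classes is alternating. It defines a linear map
\[
\textstyle\bigwedge^j(K^\times/K^{\times p})\longrightarrow H^j(K,\mu_p^{\otimes j}),\qquad\eta\longmapsto[\eta].
\]
The following analogue of Lemma \ref{lemnorm} is a consequence of the known structure of the cohomology of henselian fields; compare \cite{Wa}. We include a proof.

\begin{lemma}\label{lemcoh}
Let $v$ be an inert valuation on $K$ with value group $\Gamma$, and let $\eta\in\bigwedge^j(K^\times/K^{\times p})$. If $\chi\cup[\eta]=0$ in $H^{j+1}(K)$, then $\eta$ has image zero in $\bigwedge^j(\Gamma/p\Gamma)$.
\end{lemma}
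\begin{proof}
Suppose that the image is nonzero. Replace $K$ by its henselization, and then by the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group. The residue field and the value group are enlarged by unions of extensions of degree, respectively index, prime to $p$. So all the hypotheses persist. Now the absolute Galois group $G_K$ is a pro-$p$ group, and we identify $\mu_p$ with $\Z/p$.

We use the following facts from tame ramification theory \cite[Section 5.3]{EP}. The inertia group $I$ is a torsion-free abelian pro-$p$ group, and $G_K/I$ is the absolute Galois group of the residue field. The group $G_K$ acts on $I$ by scalars, through the cyclotomic character. Restricting Kummer classes to $I$ induces an isomorphism $\Gamma/p\Gamma\cong H^1(I,\Z/p)$.

Choose $h_1,\dots,h_j\in I$ such that the image of $\eta$ pairs nontrivially with $h_1\wedge\dots\wedge h_j$. They generate a closed subgroup $I_0\cong\Z_p^j$, which is normal in $G_K$. The restriction of $[\eta]$ to
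\[
H^j(I_0,\Z/p)=\textstyle\bigwedge^jH^1(I_0,\Z/p)\cong\Z/p
\]
is nonzero. Since $v$ is inert, $\chi$ is nonzero on $G_K$ and vanishes on $I$. Choose $g\in G_K$ with $\chi(g)\ne0$, and let $D$ be the closed subgroup generated by $I_0$ and $g$. An absolute Galois group has no element of order $p$, so the image of $g$ in $G_K/I$ has infinite order. Thus $D/I_0\cong\Z_p$, and the Hochschild--Serre spectral sequence gives
\[
H^{j+1}(D,\Z/p)\cong H^1(D/I_0,\Z/p)\otimes H^j(I_0,\Z/p).
\]
Up to sign, the restriction of $\chi\cup[\eta]$ to $D$ corresponds to $\chi\otimes[\eta]|_{I_0}\ne0$. This is a contradiction.
\end{proof}

Through $u\mapsto x^u$, each $\omega\in\bigwedge^j\overline M$ gives a class $[\omega]\in H^j(E,\mu_p^{\otimes j})$. Suppose that $r\sigma\omega=\omega$. Then $\chi\cup[\omega]$ is invariant under $\sigma$, so it is the restriction of a unique class
\[
\xi_\omega\in H^{j+1}(F).
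\]
We call a nonzero vector $u\in\overline M$ a \emph{linear factor} of $\omega$ if $u\wedge\omega=0$, or equivalently if $\omega=u\wedge\omega'$ for some $\omega'$.

\begin{theorem}\label{thmhigher}
The class $\xi_\omega$ is split by $L$. If $\omega$ has no linear factor, then the group of every splitting field of $\xi_\omega$ of degree $p$ contains a subgroup isomorphic to $G(p,m)$.
\end{theorem}
\begin{proof}
The field $N$ splits $\xi_\omega$, and $[N:L]$ is prime to $p$. So $L$ splits $\xi_\omega$.

Let $L'$ be any splitting field of degree $p$, let $w\in W$, and let $K$ be the quotient of $L'\otimes_FE_w$ by a maximal ideal. Suppose that $K\not\cong N_w$. Take the valuation given by Lemma \ref{lemlocal}, and let $U$ be the kernel of $\overline M\to\Gamma/p\Gamma$. By Lemma \ref{lemcoh}, $\omega$ has image zero in $\bigwedge^j(\Gamma/p\Gamma)$, and hence in $\bigwedge^j(\overline M/U)$. Since $\dim U\leqslant1$, any nonzero $u$ with $U\subseteq\Fp u$ is a linear factor of $\omega$, which is a contradiction. So $L'\otimes_FE_w\cong N_w$ for all $w\in W$, and Proposition \ref{propglobal} applies.
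\end{proof}

\begin{corollary}\label{corhigher}
Let $n\geqslant3$, and let $\Bbbk$ be an algebraically closed field of characteristic different from $p$. Over $F=\Bbbk(t_1,\dots,t_{2n-1})$ there is a class $\xi\in H^n(F,\Z/p)$ which is split by an extension of degree $p$ and by no cyclic extension of degree $p$. The class $\xi$ is not a multiple of a class of degree $1$, but it becomes one over a quadratic extension.
\end{corollary}
\begin{proof}
Take $m=2$ and $\ell=\Bbbk(z)$ as in the proof of Corollary \ref{cormain}(1). Put $j=n-1$. Let $M$ have basis $e_1,\dots,e_j,f_1,\dots,f_j$, where $\sigma$ changes the signs of $e_1$ and $f_1$ and fixes the other basis vectors. The variables belonging to those other vectors are invariant. So, by Proposition \ref{proplattices}(1), $F$ is purely transcendental over $\Bbbk$ of degree $2j+1=2n-1$. Put
\[
\omega=e_1\wedge\dots\wedge e_j+f_1\wedge\dots\wedge f_j.
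\]
Then $\sigma\omega=-\omega$. The products $e_i\wedge\omega$ and $f_i\wedge\omega$ are, up to sign, standard basis vectors of $\bigwedge^{j+1}\overline M$, and they are distinct because $j\geqslant2$. So $\omega$ has no linear factor, and Theorem \ref{thmhigher} applies to $\xi=\xi_\omega$. Finally, a multiple of a nonzero class of degree $1$ is split by a cyclic extension of degree $p$, while $\xi$ restricts to $\chi\cup[\omega]$ over $E$.
\end{proof}

By repeating a class, Corollaries \ref{cormain} and \ref{corhigher} give a negative answer to Question \ref{que} for every odd $p$ and every $(n,s)\ne(2,1)$.

\subsection{The dihedral case}
For $m=2$ the condition in Theorem \ref{thmhigher} is sharp. We use the theorem of Rowen and Saltman \cite{RS} in the following form: over a field of characteristic $0$ containing a primitive $p$th root of unity, a division algebra of degree $p$ which is split by a Galois extension with group $G(p,2)$ is cyclic.

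\begin{proposition}\label{propdihedral}
Suppose that $m=2$, and that $k_0$ has characteristic $0$ and contains a primitive $p$th root of unity. Then $\xi_\omega$ is split by a cyclic extension of degree $p$ if and only if $\omega$ has a linear factor.
\end{proposition}
\begin{proof}
The condition is necessary by Theorem \ref{thmhigher}. Conversely, the subspace $\{u\mid u\wedge\omega=0\}$ is stable under $\sigma$. If it is nonzero, we can write $\omega=u\wedge\omega'$ with $u\ne0$ and $\sigma u=\pm u$.

If $\sigma u=u$, let $a\in F$ be the norm of $x^u$ from $E$. It equals $x^{2u}$ modulo $E^{\times p}$, and we put $L'=F(\sqrt[p]{a})$. If $\sigma u=-u$, then $A_u$ is split by $N$, so it has a cyclic maximal subfield $L'$ by the theorem of Rowen and Saltman.

In both cases $L'/F$ is cyclic of degree $p$, and $\chi\cup[u]$ vanishes over $L'E$. So $\xi_\omega$ vanishes over $L'E$, and hence over $L'$.
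\end{proof}

For $j=1$ the class $\xi_u$ is that of the algebra $A_u$, and a nonzero vector $u$ is a linear factor of itself. So Theorem \ref{thmhigher} gives no information about a single algebra, and in the situation of Proposition \ref{propdihedral} that algebra is in fact cyclic. We do not know the answer to the following special case of Albert's problem.

\begin{que}
Suppose that $k_0$ contains $\mathbb{C}$. Is every twisted monomial algebra $A_u$ cyclic, for every prime $p\geqslant 7$ and every divisor $m$ of $p-1$?
\end{que}

\end{document}
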